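\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of the boundary criteria for\\
continuous-state nonlinear branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the criteria of Li, Yang and Zhou for
extinction, explosion and coming down from infinity of the nonnegative solution to
\[
X_t=x+\int_0^t\gamma_0(X_s)\dd s+\int_0^t\!\int_0^{\gamma_1(X_{s-})}W(\dd s,\dd u)
+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}z\tilde N(\dd s,\dd z,\dd u),
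\]
an equation driven by a white noise and a compensated Poisson random measure with
positive jumps. All six criteria follow from one supermartingale, built from a
concave function of a power of $X$ and stopped at one exit time. No iteration over
scales, Borel--Cantelli argument or restarting of the process is needed. The proof
also covers the borderline logarithmic exponent and extends to integral tests of
Osgood type.
\end{abstract}

\noindent{\small\emph{MSC subject classifications.} Primary 60J80; secondary 60H10, 60G17.\\
\emph{Keywords.} Continuous-state branching process, nonlinear branching, extinction,
explosion, coming down from infinity, supermartingale, Osgood condition.}

\section{Introduction}

\subsection{Nonlinear branching processes}

We work on a filtered probability space $(\Omega,\mathscr F,\mathscr F_t,\bP)$ under
the usual hypotheses, and write $\bP_x$ and $\bE_x$ when the initial value is $x$.
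Fix a $\sigma$-finite measure $\pi$ on $(0,\infty)$ with
$\int_0^\infty(z\wedge z^2)\pi(\dd z)<\infty$. The driving noises are an
$(\mathscr F_t)$-white noise $W$ on $(0,\infty)^2$ with intensity $\dd s\,\dd u$ and
an independent compensated $(\mathscr F_t)$-Poisson random measure $\tilde N$ on
$(0,\infty)^3$ with intensity $\dd s\,\pi(\dd z)\dd u$. Given locally bounded Borel
functions $\gamma_0,\gamma_1,\gamma_2$ on $[0,\infty)$ with $\gamma_1,\gamma_2\ge0$,
consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^t\gamma_0(X_s)\dd s+\int_0^t\!\int_0^{\gamma_1(X_{s-})}W(\dd s,\dd u)
+\int_0^t\!\int_0^\infty\!\int_0^{\gamma_2(X_{s-})}z\tilde N(\dd s,\dd z,\dd u).
\end{equation}
Linear rates $\gamma_i$ give the classical continuous-state branching process; see
Dawson and Li (2012) for the equation and Grey (1974) for the boundary behavior.
Nonlinear rates describe interaction, as in the logistic process of Lambert (2005)
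and the polynomial process of Li (2019).

\subsection{Criteria for the boundary behaviors}

The general equation \eqref{sde} was introduced by Li, Yang and Zhou (2019). Their
main results are six criteria, for non-extinction, extinction, non-explosion,
explosion, staying infinite and coming down from infinity. Each compares a function
$G_a(u)$, recalled in \eqref{G}, with $\pm|\ln u|^r$ near a boundary point. Their
proof develops a method of Wang, Yang and Zhou (2017). It stops the local martingale
$X_t^{1-a}\exp\{\int_0^tG_a(X_s)\dd s\}$ at an infinite sequence of levels, estimates
the probability and the duration of each passage, and assembles the estimates by the
strong Markov property, the Borel--Cantelli lemma and infinite products. Marguet and
Smadi (2021) adapted this scheme to processes with catastrophes.

For the critical cases of power rate functions, Ma, Yang and Zhou (2021) used
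Foster--Lyapunov inequalities with logarithmic test functions. Their hypotheses are
not expressed through $G_a$ and do not cover those above, and they do not treat
extinction or explosion with positive probability. We know of no proof of the six
criteria that avoids the sequence of levels.

The purpose of this paper is to give one. The process $Y=X^{1-a}$ has drift
$-G_a(X)Y$, so each hypothesis bounds the drift of $Y$ from above by a multiple of
$Y|\ln Y|^r$ near $0$ or near $\infty$. The equation $\dot y=\pm y|\ln y|^r$ takes
finite time to travel between the interior and these endpoints exactly when $r>1$.
To pass from this equation to $Y$, we use the exponential of the travel time as a
test function. After a harmless smoothing this function is concave, so the noise can
only lower its drift, and no estimate of the jump term is required.

The ingredients have a history. The exponential of an Osgood integral, applied to
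$|X|^2$, was used by Fang and Zhang (2005) to prove non-explosion for SDEs with
superlinear coefficients. Dong (2016), Xi and Zhu (2017) and Gou, Wang and Huang (2019)
used its concavity for the same purpose in the presence of jumps. For Markov chains on
countable spaces, Menshikov and Petritis (2014) obtained explosion, non-explosion and
implosion from nonlinear drift conditions of Osgood type. The passage from a
Foster--Lyapunov inequality to boundary behavior is also standard; see Meyn and
Tweedie (1993) and, for \eqref{sde}, Section 3 of Ma, Yang and Zhou (2021). What we add
is that one such concave function, composed with $u^{1-a}$, gives all six criteria
under their original hypotheses. The proof uses none of the results just mentioned,
only It\^o's formula and basic martingale theory.

Section \ref{results} states the criteria, and Section \ref{proofs} proves them.

\section{Extinction, explosion and coming down from infinity}\label{results}

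For $b>0$ put
\[
\tau_b^-:=\inf\{t>0:X_t<b\},\qquad \tau_b^+:=\inf\{t>0:X_t>b\},
\]
where $\inf\emptyset=\infty$. The extinction time is
$\tau_0^-:=\inf\{t>0:X_t=0\}$ and the explosion time is
$\tau_\infty^+:=\lim_{n\to\infty}\tau_n^+$. Let
$\tau_n:=\tau^-_{1/n}\wedge\tau_n^+$ and $\tau:=\lim_{n\to\infty}\tau_n$.
As in Li, Yang and Zhou (2019), a solution is an adapted c\`adl\`ag process $X$ in
$[0,\infty]$ that satisfies \eqref{sde} up to each $\tau_n$ and equals
$\limsup_nX_{\tau_n-}$ from time $\tau$ on.

Such a process has no negative jumps. On $\{\tau<\infty\}$ we have
$X_{\tau_n}\in(0,\infty)\setminus(1/n,n)$, so $\tau_n<\tau$ for all $n$, and the
existence of the left limit at $\tau$ gives
\begin{equation}\label{path}
\lim_{n\to\infty}X_{\tau_n}=X_{\tau-}=X_\tau\in\{0,\infty\}.
\end{equation}
Extinction and explosion are the events that $\tau<\infty$ with $X_\tau=0$ and with
$X_\tau=\infty$, respectively. We keep the standing assumption of Li, Yang and Zhou
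(2019) that the solution is unique in law and strong Markov. It serves only to ensure
that the inner limit in \eqref{cdi} below exists.

For $a>0$ with $a\ne1$ and for $u>0$, define
\begin{align}
H_a(u)&:=\int_0^\infty\big[(1+z/u)^{1-a}-1-(1-a)z/u\big]\pi(\dd z),\notag\\
G_a(u)&:=(a-1)\frac{\gamma_0(u)}{u}-\frac{a(a-1)}{2}\,\frac{\gamma_1(u)}{u^2}
-\gamma_2(u)H_a(u).\label{G}
\end{align}
The integrand of $H_a(u)$ is $O(z\wedge z^2)$, locally uniformly in $u>0$. Hence $G_a$
is locally bounded on $(0,\infty)$.

The next three theorems contain Theorems 2.3, 2.8 and 2.13 of Li, Yang and Zhou (2019).
There, each part (i) requires $r<1$, and part (ii) of the first two theorems asserts
only that the probability is positive. All proofs are in Section \ref{proofs}.

\subsection{Extinction}

\begin{theorem}\label{ext}
\begin{itemize}
\item[\rm(i)] Let $a>1$ and $r\le1$. If $G_a(u)\ge-(\ln u^{-1})^r$ for all small
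$u>0$, then $\bP_x\{\tau_0^-<\infty\}=0$ for every $x>0$.
\item[\rm(ii)] Let $0<a<1$ and $r>1$. If $G_a(u)\ge(\ln u^{-1})^r$ for all small
$u>0$, then $\bP_x\{\tau_0^-<\infty\}$ is positive for all small $x>0$, and it tends
to $1$ as $x\to0$.
\end{itemize}
\end{theorem}

\subsection{Explosion}

\begin{theorem}\label{exp}
\begin{itemize}
\item[\rm(i)] Let $0<a<1$ and $r\le1$. If $G_a(u)\ge-(\ln u)^r$ for all large $u$,
then $\bP_x\{\tau_\infty^+<\infty\}=0$ for every $x>0$.
\item[\rm(ii)] Let $a>1$ and $r>1$. If $G_a(u)\ge(\ln u)^r$ for all large $u$, then
$\bP_x\{\tau_\infty^+<\infty\}$ is positive for all large $x$, and it tends to $1$ as
$x\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Coming down from infinity}

The process \emph{comes down from infinity} if
\begin{equation}\label{cdi}
\lim_{b\to\infty}\lim_{x\to\infty}\bP_x\{\tau_b^-<t\}=1\quad\text{for all }t>0.
\end{equation}
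Here $\bP_x\{\tau_b^-<t\}$ is nonincreasing in $x>b$, by the strong Markov property
and the absence of negative jumps. The process \emph{stays infinite} if
\begin{equation}\label{stay}
\lim_{x\to\infty}\bP_x\{\tau_b^-<t\}=0\quad\text{for all }b,t>0.
\end{equation}

\begin{theorem}\label{down}
\begin{itemize}
\item[\rm(i)] Let $a>1$ and $r\le1$. If $G_a(u)\ge-(\ln u)^r$ for all large $u$, then
$X$ stays infinite.
\item[\rm(ii)] Let $0<a<1$ and $r>1$. If $G_a(u)\ge(\ln u)^r$ for all large $u$, then
$X$ comes down from infinity.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of Li, Yang and Zhou (2019) prints the definition of staying infinite
with $\{\tau_b^-<\infty\}$ in place of $\{\tau_b^-<t\}$. This is a misprint: the
statement proved there is \eqref{stay}, and Ma, Yang and Zhou (2021) also use a finite
$t$. With the printed definition, Theorem \ref{down}(i) would be false. Indeed, the
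Feller diffusion with $\gamma_1(u)=u$ and $\gamma_0=\gamma_2=0$ has $G_2(u)=-1/u$, yet
it hits $0$ almost surely from every initial value.
\end{remark}

\section{Proofs of the main results}\label{proofs}

We first construct the test function. Fix $\rho\ge1$, and for $y>0$ let
\[
S(y):=1+\rho+\ln(y+y^{-1}),\qquad h(y):=yS(y)^\rho,\qquad
V(y):=\exp\Big\{\int_1^y\frac{\dd v}{h(v)}\Big\}.
\]
Since $|yS'(y)|\le1$ and $S\ge1+\rho$, we have $h'\ge S^{\rho-1}(S-\rho)\ge1$. Therefore
\[
V'=V/h>0,\qquad V''=(1-h')V/h^2\le0,
\]
so $V$ is increasing and concave. As $S(y)\sim|\ln y|$ at both $0$ and $\infty$,
\begin{equation}\label{ends}
V(0+)=0,\ V(\infty)=\infty\quad\text{if }\rho=1;\qquad
0<V(0+)<V(\infty)<\infty\quad\text{if }\rho>1.
\end{equation}
Given $a>0$ with $a\ne1$, put
\[
g(u):=V(u^{1-a}),\qquad w(u):=h(u^{1-a})/u^{1-a},\qquad u>0.
\]
The function $g$ is strictly monotone, and we extend it to a continuous map from
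$[0,\infty]$ to $[0,\infty]$. The function $w$ is positive and continuous, and
\begin{equation}\label{w}
w(u)\sim|1-a|^\rho\,|\ln u|^\rho\qquad\text{as }u\to0\text{ or }u\to\infty.
\end{equation}

\begin{lemma}\label{key}
Suppose that $G_a\ge\kappa w$ on an interval $I\subset(0,\infty)$ for some
$\kappa\in\bR$, and let $T:=\inf\{t\ge0:X_t\notin I\}$. Then
\begin{equation}\label{ineq}
\bE_x\big[\e^{\kappa(t\wedge T)}g(X_{t\wedge T})\big]\le g(x),
\qquad x\in I,\ t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For a $C^2$ function $f$ on $(0,\infty)$ with at most linear growth at infinity, let
\[
Lf(u):=\gamma_0(u)f'(u)+\tfrac12\gamma_1(u)f''(u)
+\gamma_2(u)\int_0^\infty\big[f(u+z)-f(u)-zf'(u)\big]\pi(\dd z).
\]
The integrand is $O(z\wedge z^2)$, locally uniformly in $u>0$. This applies to
$f(u):=u^{1-a}$, for which \eqref{G} says that $Lf=-G_af$. It also applies to
$g=V\circ f$, because the positive concave function $V$ grows at most linearly.

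Fix $u\in I$ and write $y=f(u)$. The chain rule and the concavity of $V$ give
\[
g'(u)=V'(y)f'(u),\quad g''(u)\le V'(y)f''(u),\quad
g(u+z)-g(u)\le V'(y)\big[f(u+z)-f(u)\big].
\]
Since $\gamma_1,\gamma_2\ge0$ and $yV'(y)=g(u)/w(u)$, it follows that
\begin{equation}\label{Lg}
Lg(u)\le V'(y)Lf(u)=-\frac{G_a(u)}{w(u)}\,g(u)\le-\kappa g(u).
\end{equation}

Let $\sigma_n:=T\wedge\tau_n$ for $n>x\vee x^{-1}$. By It\^o's formula,
\[
\e^{\kappa(t\wedge\sigma_n)}g(X_{t\wedge\sigma_n})
=g(x)+\int_0^{t\wedge\sigma_n}\e^{\kappa s}(Lg+\kappa g)(X_s)\dd s+M_t,
\]
where $M$ is a local martingale with $M_0=0$. By \eqref{Lg}, the left side is at most
$g(x)+M_t$. The latter is thus a nonnegative local martingale, hence a supermartingale,
and \eqref{ineq} holds with $\sigma_n$ in place of $T$. By \eqref{path} we have
$\sigma_n\uparrow T$ and $X_{t\wedge\sigma_n}\to X_{t\wedge T}$ in $[0,\infty]$, so
Fatou's lemma gives \eqref{ineq}.
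\end{proof}

Let $\partial$ be the boundary point under study. For Theorem \ref{ext} we take
$\partial=0$ and $I_b:=(0,b]$. For Theorems \ref{exp} and \ref{down} we take
$\partial=\infty$ and $I_b:=[b,\infty)$. Write $T_b$ for the exit time from $I_b$.
The hypotheses enter only through the following choices of $\rho$ and $\kappa$.
\begin{itemize}
\item[(A)] In each part (i), take $\rho=1$. The ratio $G_a/w$ is bounded below near
$\partial$ by \eqref{w}, and it is locally bounded on $(0,\infty)$. So for every $b>0$
there is $\kappa<0$ such that $G_a\ge\kappa w$ on $I_b$.
\item[(B)] In each part (ii), take $\rho=r$ and $\kappa=\frac12|1-a|^{-r}>0$. By
\eqref{w}, $G_a\ge\kappa w$ on $I_b$ for all $b$ close enough to $\partial$.
\end{itemize}

\begin{proof}[Proof of Theorems \ref{ext} and \ref{exp}]
(i) In both theorems $u^{1-a}\to\infty$ as $u\to\partial$, so $g(\partial)=\infty$ by
\eqref{ends}. By (A) and \eqref{ineq},
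\[
\bP_x\{T_b\le t,\ X_{T_b}=\partial\}=0
\qquad\text{for all $t>0$ and all $b$ with }x\in I_b.
\]
By \eqref{path}, a path that reaches $\partial$ in finite time stays away from the
other boundary point. It therefore remains in $I_b$ until it reaches $\partial$, for
some rational $b$. A countable union over $b$ and $t$ shows that $\partial$ is almost
surely not reached.

(ii) Now $u^{1-a}\to0$ as $u\to\partial$, so $m:=g(\partial)$ is the minimum of $g$,
and $m>0$ by \eqref{ends}. Fix $b$ as in (B) and let $x$ lie strictly between
$\partial$ and $b$. By \eqref{ineq}, $m\,\bE_x[\e^{\kappa(t\wedge T_b)}]\le g(x)$ for
all $t$, so $T_b<\infty$ almost surely. Letting $t\to\infty$ in \eqref{ineq} and using
Fatou's lemma, we get $\bE_x[g(X_{T_b})-m]\le g(x)-m$. If $X_{T_b}\ne\partial$, then
the process has left $I_b$ at the end $b$, and $g(X_{T_b})\ge g(b)$. Markov's
inequality gives
\[
\bP_x\{X_{T_b}\ne\partial\}\le\frac{g(x)-m}{g(b)-m}.
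\]
The right side is less than $1$ and tends to $0$ as $x\to\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{down}]
(i) Here $a>1$, so $g(\infty)=0$ by \eqref{ends}. Fix $b,t>0$, take $\kappa<0$ from
(A), and let $x>b$. On $\{\tau_b^-<t\}$ we have $T_b=\tau_b^-$, since $\infty$ is
absorbing, and $X_{T_b}=b$. So \eqref{ineq} gives
\[
\bP_x\{\tau_b^-<t\}\le\e^{-\kappa t}\,\frac{g(x)}{g(b)}\longrightarrow0
\qquad\text{as }x\to\infty.
\]

(ii) Here $a<1$, so $g$ increases to $g(\infty)<\infty$ by \eqref{ends}. Take $b$ as
in (B) and $x>b$. Since $G_a\ge0$ near infinity, Theorem \ref{exp}(i) excludes
explosion, so $T_b=\tau_b^-$ almost surely. There are no negative jumps, so
$X_{t\wedge\tau_b^-}\ge b$, and \eqref{ineq} gives
$g(b)\,\bE_x[\e^{\kappa(t\wedge\tau_b^-)}]\le g(\infty)$. Hence, for $t>0$,
\[
\sup_{x>b}\bP_x\{\tau_b^-\ge t\}
\le\frac{1}{\e^{\kappa t}-1}\Big(\frac{g(\infty)}{g(b)}-1\Big).
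\]
As $\kappa$ does not depend on $b$, the right side tends to $0$ as $b\to\infty$. This
proves \eqref{cdi}.
\end{proof}

\begin{remark}
The same proof gives integral tests. Let $h$ be any positive $C^1$ function on
$(0,\infty)$ with $h'\ge1$, and define $V$, $g$ and $w$ from it as above. Lemma
\ref{key} is unchanged. The rest of the proof uses only the lower bounds on $G_a/w$ in
(A) and (B), and whether $g(\partial)$ is $0$, $\infty$ or neither. Put
$y_\partial:=\lim_{u\to\partial}u^{1-a}$. Then, in each of the three theorems and with
the same range of $a$,
\begin{itemize}
\item conclusion (i) holds if $\liminf_{u\to\partial}G_a(u)/w(u)>-\infty$ and
$\int\dd v/h(v)$ diverges at $y_\partial$;
\item conclusion (ii) holds if $\liminf_{u\to\partial}G_a(u)/w(u)>0$ and
$\int\dd v/h(v)$ converges at $y_\partial$.
\end{itemize}
For example, let $q\ge1$, $R(y):=q+3+\ln(y+y^{-1})$ and $h(y):=yR(y)(\ln R(y))^q$. Then
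$h'\ge(\ln R)^q(R-1-q)\ge1$. So $|\ln u|^r$ may be replaced by $|\ln u|\ln|\ln u|$ in
each part (i), and by $|\ln u|(\ln|\ln u|)^q$ with $q>1$ in each part (ii).
\end{remark}

\end{document}
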